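\documentclass[a4paper,11pt]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\newcommand{\OPT}{\ensuremath{\mathsf{OPT}}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}

\title{Beyond $2$ and $3/2$: Integrality Gaps of the Configuration LP\\ for Max-Min Allocation with Few Item Sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the configuration LP for max-min allocation when every item has a fixed size and a set of eligible agents. For goods this is the restricted Santa Claus problem, and for chores it is makespan minimization under restricted assignment. The best known lower bounds on the two integrality gaps were $2$ and $3/2$. These numbers are also the known hardness factors, so the LP might have estimated both optima as well as is possible in polynomial time. We show that it matches neither hardness factor. For goods with sizes in $\{1,2,5\}$, the integrality gap is at least $5/2$. For chores with sizes in $\{1,2,3\}$, it is exactly $5/3$. For chores with four sizes, it is at least $27/16$, and hence strictly larger than the gap for two sizes. All instances are explicit and can be verified by hand.
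\end{abstract}

\section{Introduction}\label{sec:intro}

In max-min allocation, indivisible items are divided among agents with additive valuations so that the worst-off agent is as well off as possible. The items may be goods, in which case we maximize the smallest value received. They may also be chores, in which case we minimize the largest load, known in scheduling as the makespan. Both problems become hard as soon as a few different values are allowed. Vu, Nguyen, Elbassioni and Rothe~\cite{VNER26} recently charted the boundary of exact tractability for value sets of size at most three. Beyond that boundary, the main question is how well the optimum can be approximated.

Much of the work on this question concerns \emph{restricted} instances, in which each item has one size and may be given only to certain agents. The standard tool there is the \emph{configuration LP} of Bansal and Sviridenko~\cite{BS06}. Its value can be computed to any fixed relative accuracy in polynomial time. An upper bound on its integrality gap therefore gives an efficient algorithm for estimating the optimum, and a long sequence of papers has lowered these upper bounds.

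The lower bounds stayed at $2$ for goods and $3/2$ for chores. These are exactly the factors below which the two problems are NP-hard to approximate~\cite{BD05,LST90}. It was thus possible that a sufficiently sharp analysis of the configuration LP would determine how well both optima can be estimated. In this work we rule out that possibility. Three item sizes suffice in each case.

\subsection{Related work}\label{sec:related}

For restricted goods, Feige~\cite{Fei08} proved that the integrality gap is bounded by a constant, and Asadpour, Feige and Saberi~\cite{AFS12} obtained the bound $4$. This was improved to $23/6$~\cite{CM18,JR20}, to $3.808$~\cite{CM19}, and then by topological methods to $53/15$~\cite{HS23} and $3.4$~\cite{BH26}. An instance with gap $2$ appears in Chan, Tang and Wu~\cite{CTW18}, and this is the lower bound recorded in~\cite{BH26}. With two item sizes the gap is at most $3$~\cite{CTW18}. It is below $2.479$ when the smaller of the two sizes is sufficiently small relative to the LP value~\cite{HS23}.

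For restricted chores, Svensson~\cite{Sve12} proved the upper bound $33/17$, which Jansen and Rohwedder~\cite{JR17} improved to $11/6$. Jansen, Land and Maack~\cite{JLM16} proved the upper bound $5/3$ for two sizes. Instances with gap $3/2$ are given in~\cite{JLM16,WS16,Sha26}, and recent accounts list $[3/2,11/6]$ as the known range~\cite{EMV26,Sha26}.

If sizes may depend on the agent, the gaps are much larger: $\Omega(\sqrt n)$ for goods and $n$ agents~\cite{BS06}, and $2$ for chores~\cite{EKS14,VW14}. Those examples rely on items that are large for one agent and small for another, which restricted instances do not have.

Our constructions borrow several ingredients. Using large goods to single out one agent of a cluster goes back to~\cite{BS06}. Spreading a forced choice thinly over many copies of a gadget is the idea behind the examples of~\cite{BS06,VW14}. The conflict between rows and columns in Section~\ref{sec:goods} is the complete bipartite obstruction to independent transversals (see~\cite{ST06}), which also underlies the example of~\cite{Sha26}. Three equal chores shared by two agents occur in~\cite{WS16}, and the links in Section~\ref{sec:four} resemble the forests without independent transversals of~\cite{GKTW23}.

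\subsection{Our contributions}\label{sec:contrib}

To our knowledge, the following are the first lower bounds above $2$ and $3/2$ for restricted instances. Table~\ref{tab:gaps} compares them with earlier bounds.

\begin{enumerate}
\item For goods with sizes in $\{1,2,5\}$, we give an instance with LP value at least $5$ and optimum at most $2$. The key gadget makes a good of size $2$ indispensable to an agent who has no large good, even though the other goods available to that agent appear to suffice.
\item For chores with sizes in $\{1,2,3\}$, we prove that the integrality gap is exactly $5/3$. The key gadget is a chain in which a single chore raises the loads of arbitrarily many agents at once, while the LP pays for this only with small probability.
\item For chores with sizes in $\{1,5,11,16\}$, we prove that the gap is at least $27/16$. Together with~\cite{JLM16}, this shows that instances with two sizes do not attain the worst-case gap.
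\end{enumerate}

Consequently, no algorithm whose guarantee is measured against the configuration LP, or against any weaker relaxation, can have a ratio below $5/2$ for goods or below $27/16$ for chores.

\begin{table}[tb]
\centering
\small
\begin{tabular}{@{}llll@{}}
\toprule
Restricted instances & Previous lower bound & New lower bound & Upper bound\\
\midrule
Goods & $2$~\cite{CTW18} & $\mathbf{5/2}$ \textbf{(Thm.~\ref{thm:goods})} & $3.4$~\cite{BH26}\\
Chores, sizes $\{1,2,3\}$ & $3/2$~\cite{JLM16} & $\mathbf{5/3}$ \textbf{(Thm.~\ref{thm:three})} & $5/3$ (from~\cite{LST90})\\
Chores & $3/2$~\cite{JLM16} & $\mathbf{27/16}$ \textbf{(Thm.~\ref{thm:four})} & $11/6$~\cite{JR17}\\
\bottomrule
\end{tabular}
\caption{Integrality gaps of the configuration LP. Bold entries are proved in this paper.}
\label{tab:gaps}
\end{table}

\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\ldots,k\}$. A \emph{restricted instance} consists of a finite set $N$ of agents and a finite set $M$ of items. Each item $o$ has a \emph{size} $p_o>0$ and a nonempty set of \emph{eligible} agents. For $S\subseteq M$, let $p(S)=\sum_{o\in S}p_o$. A \emph{bundle} of agent $i$ is a set of items for which $i$ is eligible. An \emph{allocation} $A=(A_i)_{i\in N}$ gives every item to one eligible agent. We put
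\[
\OPT=\max_A\min_{i\in N}p(A_i)\quad\text{for goods},
\qquad
\OPT=\min_A\max_{i\in N}p(A_i)\quad\text{for chores}.
\]
For goods, $\min_i p(A_i)$ is the \emph{egalitarian welfare} of $A$. For chores, $p(A_i)$ is the \emph{load} of $i$, and the largest load is the \emph{makespan}.

\begin{definition}[Configuration LP]\label{def:clp}
A \emph{fractional allocation} $x$ specifies, for every agent $i$, a probability distribution $(x_{i,S})_S$ over its bundles. The \emph{coverage} of an item $o$ is $\sum_{i}\sum_{S\ni o}x_{i,S}$. We call $x$ \emph{$T$-feasible} if:
\begin{enumerate}
\item[(a)] for goods, every bundle of positive probability has size at least $T$, and every coverage is at most $1$;
\item[(b)] for chores, every bundle of positive probability has size at most $T$, and every coverage is at least $1$.
\end{enumerate}
The \emph{LP value} $T^*$ is the largest (for goods) or smallest (for chores) $T$ for which a $T$-feasible fractional allocation exists.
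\end{definition}

In words, every agent meets the target in every outcome of its own lottery, but the lotteries need to fit together only in expectation. In all fractional allocations constructed below, every coverage is exactly $1$. Our results therefore also apply to the formulation with equality constraints.

\begin{definition}[Integrality gap]
The \emph{integrality gap} of an instance with $T^*>0$ is $T^*/\OPT$ for goods and $\OPT/T^*$ for chores. The integrality gap of a class of instances is the supremum over that class.
\end{definition}

For goods, $T^*>0$ implies $\OPT>0$ by Hall's theorem, so the ratio is well defined.

\section{Goods with Sizes in $\{1,2,5\}$}\label{sec:goods}

In this section all items are goods. Goods of size $5$ are \emph{large}, and goods of size $1$ or $2$ are \emph{small}.

\begin{theorem}\label{thm:goods}
There is a restricted instance of goods with sizes in $\{1,2,5\}$ for which $T^*\ge5$ and $\OPT\le2$. Hence the integrality gap of the configuration LP for the restricted Santa Claus problem is at least $5/2$.
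\end{theorem}

\subsection{Teams}

We first describe a way to force a choice among several sets of small goods, without allowing an agent to combine goods from different sets.

\begin{definition}[Team]\label{def:team}
Let $C_1,\ldots,C_k$ be sets of small goods, each of total size at least $5$. The \emph{team} with \emph{options} $C_1,\ldots,C_k$ consists of $k$ new agents and $k-1$ new large goods. Exactly these $k$ agents are eligible for these large goods. The $j$-th agent is also eligible for the goods in $C_j$, and for nothing else. Each option has \emph{weight} $1/k$.
\end{definition}

\begin{lemma}\label{lem:team}
Consider an instance formed by a set of small goods and a collection of teams.
\begin{enumerate}
\item[(a)] If the options containing any given small good have total weight at most $1$, then $T^*\ge5$.
\item[(b)] In an allocation of egalitarian welfare at least $3$, every team has an agent who holds goods of total size at least $3$ from its own option.
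\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let the $j$-th agent of a team with $k$ options choose uniformly among $k$ bundles: the set $C_j$ and the $k-1$ singletons formed by the team's large goods. Each of these bundles has size at least $5$. Each large good has coverage $k\cdot(1/k)=1$. The coverage of a small good is the total weight of the options containing it.

For (b), a team has fewer large goods than agents. One of its agents therefore receives no large good, and the bundle of this agent is a subset of its option.
\end{proof}

\subsection{The construction}

\paragraph{Small goods.} We use the following pairwise disjoint sets.
\begin{itemize}
\item For each $a\in[3]$, there are two sets $X_a$ and $Y_a$, each consisting of three goods of size $2$.
\item For each $g\in X_1\cup X_2\cup X_3$, there are two sets $H_g$ and $H'_g$, each consisting of three goods of size $1$. Let $\mathcal H$ be the family of these eighteen sets.
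\item For each $H\in\mathcal H$, there is a \emph{square} of four goods $s^H_{11},s^H_{12},s^H_{21},s^H_{22}$ of size $2$.
\end{itemize}

\paragraph{Teams.} There are four kinds of teams.
\begin{itemize}
\item The \emph{root team} has the three options $X_1$, $X_2$ and $X_3$.
\item For each $a\in[3]$ and $g\in X_a$, the \emph{team of $g$} has the three options
\[
\{g\}\cup H_g,\qquad \{g\}\cup H'_g,\qquad Y_a.
\]
\item For each $H\in\mathcal H$, the \emph{row team of $H$} has the six options $\{h,s^H_{j1},s^H_{j2}\}$ with $h\in H$ and $j\in[2]$.
\item For each $H\in\mathcal H$, the \emph{column team of $H$} has the six options $\{h,s^H_{1j},s^H_{2j}\}$ with $h\in H$ and $j\in[2]$.
\end{itemize}
Every option has size $5$ or $6$. The instance has $246$ agents, $144$ small goods and $200$ large goods.

\begin{lemma}[Fractional feasibility]\label{lem:goods-lp}
The instance satisfies $T^*\ge5$.
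\end{lemma}

\begin{proof}
The following table lists all options containing a given small good.
\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\toprule
Good & Options containing it & Total weight\\
\midrule
$g\in X_a$ & one of the root team, two of the team of $g$ & $1/3+2/3$\\
in $Y_a$ & one of the team of $g$, for each $g\in X_a$ & $3\cdot(1/3)$\\
in $H\in\{H_g,H'_g\}$ & one of the team of $g$, two row options, two column options & $1/3+2/6+2/6$\\
in a square & three row options, three column options & $3/6+3/6$\\
\bottomrule
\end{tabular}
\end{center}
Every total equals $1$, so Lemma~\ref{lem:team}(a) applies.
\end{proof}

\begin{lemma}[Integral infeasibility]\label{lem:goods-int}
No allocation has egalitarian welfare at least $3$.
\end{lemma}

\begin{proof}
Suppose that such an allocation exists. In each team, fix one agent as in Lemma~\ref{lem:team}(b), and call it \emph{active}.

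\emph{The active agent of the team of $g$ holds neither all of $H_g$ nor all of $H'_g$.}
Suppose it holds all of $H\in\{H_g,H'_g\}$. Then the active agent of the row team of $H$ has no good of $H$. To reach size $3$, it must hold both goods of a row of the square of $H$. Likewise, the active agent of the column team of $H$ holds both goods of a column. Every row meets every column, a contradiction.

\emph{If $g\in X_a$ is held by an agent of the root team, then the active agent of the team of $g$ holds at least two goods of $Y_a$.}
If its option were $\{g\}\cup H_g$ or $\{g\}\cup H'_g$, it would need all three goods of size $1$ in that option. We have just excluded this. Its option is therefore $Y_a$, from which it needs at least two goods.

\emph{The contradiction.}
The active agent of the root team holds two distinct goods $g,g'$ of some $X_a$. The active agents of the teams of $g$ and $g'$ are distinct, and each holds at least two goods of $Y_a$. But $|Y_a|=3$.
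\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goods}]
All sizes are integers, so Lemma~\ref{lem:goods-int} gives $\OPT\le2$. Lemma~\ref{lem:goods-lp} gives $T^*\ge5$.
\end{proof}

\section{Chores with Sizes in $\{1,2,3\}$}\label{sec:three}

From now on all items are chores. For the sizes $\{1,2,3\}$ we determine the gap exactly.

\begin{theorem}\label{thm:three}
There is a restricted instance of chores with sizes in $\{1,2,3\}$ for which $T^*=3$ and $\OPT=5$. The integrality gap of the configuration LP for this set of sizes is exactly $5/3$.
\end{theorem}

The upper bound is a known consequence of the rounding theorem of Lenstra, Shmoys and Tardos~\cite{LST90}; see~\cite{VW14,Sha26}. We recall the short derivation in the Appendix.

\begin{lemma}\label{lem:lst}
If all chores have integer sizes and the largest size is $p_{\max}$, then $\OPT\le T^*+p_{\max}-1\le(2-1/p_{\max})\,T^*$.
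\end{lemma}

\subsection{Hiding load in a chain}

Our main tool places a load of $T$ on any number of agents. In the LP, each of these agents carries a smaller load $r$ instead, except with an arbitrarily small probability.

\begin{definition}[Anchored instance]
Fix a target $T$. An \emph{anchored instance} is a restricted instance of chores together with a nonempty set of agents, called \emph{anchors}. The other agents are \emph{free}. In an allocation $A$, the \emph{anchored load} of agent $i$ is $T+p(A_i)$ if $i$ is an anchor, and $p(A_i)$ if $i$ is free.
\end{definition}

\begin{lemma}[Chain]\label{lem:chain}
Let $0<r<T$, let $K\ge2$ be an integer, and let $\cJ$ be an anchored instance with the following properties.
\begin{enumerate}
\item[(a)] There is a $T$-feasible fractional allocation of $\cJ$ in which every anchor receives only bundles of size at most $T-r$, and receives the empty bundle with probability at least $1/K$.
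\item[(b)] In every allocation of $\cJ$, some agent has anchored load at least $T+r$.
\end{enumerate}
Then there is a restricted instance $\cI$ with $T^*=T$ and $\OPT\ge T+r$. Its sizes are $r$, $T$ and the sizes occurring in $\cJ$.
\end{lemma}

\begin{proof}
Let $u_1,\ldots,u_L$ be the anchors of $\cJ$. For each $j\in[L-1]$, add
\begin{itemize}
\item an agent $u'_j$;
\item a chore $m_j$ of size $r$, whose eligible agents are $u_j$ and $u'_j$;
\item a chore $b_j$ of size $T$, whose eligible agents are $u'_j$ and $u_{j+1}$.
\end{itemize}
The instance $\cI$ consists of $K$ disjoint copies of the result and one further chore $b_0$ of size $T$. The eligible agents of $b_0$ are the $K$ copies of $u_1$.

\emph{Fractional feasibility.}
In every copy, start with the fractional allocation from (a). For each anchor $u_j$, move probability $1/K$ from the empty bundle to the bundle $\{b_{j-1}\}$. If $j<L$, add $m_j$ to the bundle of $u_j$ in all remaining outcomes, which have total probability $1-1/K$. The resulting bundles have size at most $(T-r)+r=T$. Agent $u'_j$ receives $\{m_j\}$ with probability $1/K$ and $\{b_j\}$ with probability $1-1/K$.

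For $j\in[L-1]$, both $m_j$ and $b_j$ have coverage $(1-1/K)+1/K=1$. The chore $b_0$ has coverage $K\cdot(1/K)=1$, and the coverages of the chores of $\cJ$ are unchanged. Hence $T^*\le T$, and equality holds because $b_0$ has size $T$.

\emph{Integral infeasibility.}
Suppose that an allocation of $\cI$ has makespan less than $T+r$, and consider the copy that receives $b_0$. If $j<L$ and $u_j$ holds $b_{j-1}$, then it cannot also hold $m_j$, so $m_j$ goes to $u'_j$. Then $u'_j$ cannot hold $b_j$, so $b_j$ goes to $u_{j+1}$. By induction, every anchor of this copy holds a chore of size $T$ that does not belong to $\cJ$. The load of each agent of this copy of $\cJ$ is thus at least its anchored load in the induced allocation of $\cJ$. This contradicts (b).
\end{proof}

Note that $K$ does not depend on the number of anchors. This will be essential in Section~\ref{sec:four}.

\subsection{The construction}

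\begin{definition}[Fan]\label{def:fan}
A \emph{$(T,q)$-fan of width $k$} has $k$ anchors $u_1,\ldots,u_k$, $k$ free agents $w_1,\ldots,w_k$, and the following chores:
\begin{itemize}
\item a \emph{hub} $f$ of size $T$, whose eligible agents are $w_1,\ldots,w_k$;
\item for each $j\in[k]$, a \emph{triple} $Q_j$ of three chores of size $q$, whose eligible agents are $u_j$ and $w_j$.
\end{itemize}
In an allocation, an agent of the fan is \emph{full} if its anchored load, counting only the chores of the fan, is at least $T+2q$.
\end{definition}

\begin{lemma}\label{lem:fan}
In every allocation, a fan has a full agent.
\end{lemma}

\begin{proof}
Let $w_j$ be the agent holding the hub. Both $u_j$ and $w_j$ have anchored load $T$ before $Q_j$ is counted, and one of them receives at least two chores of $Q_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
Let $\cJ$ be a $(3,1)$-fan of width $4$. We apply Lemma~\ref{lem:chain} with $T=3$, $r=2$ and $K=4$.

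Give $w_j$ the bundle $\{f\}$ with probability $1/4$ and the bundle $Q_j$ with probability $3/4$. Let $u_j$ choose uniformly among the empty bundle and the three singletons in $Q_j$. Every chore has coverage $1$, and the bundles of the anchors have size at most $1=T-r$. This proves property (a). Property (b) follows from Lemma~\ref{lem:fan}, since $T+2q=5=T+r$.

We obtain an instance with sizes in $\{1,2,3\}$, $T^*=3$ and $\OPT\ge5$. By Lemma~\ref{lem:lst}, this instance has $\OPT=5$, and no instance with these sizes has a larger gap.
\end{proof}

\begin{example}[The instance with gap $5/3$]\label{ex:three}
Written out, the instance has $44$ agents and $77$ chores. Figure~\ref{fig:three} shows one of its four copies. Every agent chooses uniformly among the four entries of its row below, where $Q_j=\{q_{j1},q_{j2},q_{j3}\}$ and the nonexistent chore $m_4$ is to be omitted.
\begin{center}
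\small
\begin{tabular}{@{}lllll@{}}
\toprule
Agent & \multicolumn{4}{l}{Bundles}\\
\midrule
$u_j$, $j\in[4]$ & $\{b_{j-1}\}$ & $\{m_j,q_{j1}\}$ & $\{m_j,q_{j2}\}$ & $\{m_j,q_{j3}\}$\\
$u'_j$, $j\in[3]$ & $\{m_j\}$ & $\{b_j\}$ & $\{b_j\}$ & $\{b_j\}$\\
$w_j$, $j\in[4]$ & $\{f\}$ & $Q_j$ & $Q_j$ & $Q_j$\\
\bottomrule
\end{tabular}
\end{center}
Every bundle has size at most $3$. In an allocation of makespan at most $4$, the copy receiving $b_0$ would have a chore of size $3$ on every $u_j$ and on some $w_j$. The two agents $u_j$ and $w_j$ could then take only two of the three chores in $Q_j$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  ag/.style={draw,circle,minimum size=0.75cm,inner sep=0pt,font=\small},
  ch/.style={draw,rectangle,minimum size=0.55cm,fill=gray!15,font=\small},
  lab/.style={font=\scriptsize}]
\foreach \j/\x in {1/0,2/3.4,3/6.8,4/10.2}{
  \node[ag] (u\j) at (\x,0) {$u_\j$};
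  \node[ag] (w\j) at (\x,-1.7) {$w_\j$};
  \draw (u\j) -- (w\j);
  \draw (u\j) to[bend left=22] node[lab,right] {$Q_\j$} (w\j);
  \draw (u\j) to[bend right=22] (w\j);
}
\foreach \j/\x/\k in {1/1.7/2,2/5.1/3,3/8.5/4}{
  \node[ag] (v\j) at (\x,0) {$u'_\j$};
  \draw[thick] (u\j) -- node[lab,above] {$m_\j$} (v\j);
  \draw[line width=1.8pt] (v\j) -- node[lab,above] {$b_\j$} (u\k);
}
\node[ch] (b0) at (-1.7,0) {$b_0$};
\draw[dashed] (b0) -- (u1);
\node[ch] (f) at (5.1,-3.4) {$f$};
\foreach \j in {1,2,3,4}{\draw[dashed] (f) -- (w\j);}
\end{tikzpicture}
\caption{One copy in Example~\ref{ex:three}. Circles are agents. Each solid edge is a chore that must go to one of its endpoints, and each square is a chore joined to its eligible agents by dashed lines. The chores $b_j$ and $f$ have size $3$, the chores $m_j$ have size $2$, and the chores in $Q_j$ have size $1$. The chore $b_0$ is common to all four copies.}
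\label{fig:three}
\end{figure}

\section{Chores with Sizes in $\{1,5,11,16\}$}\label{sec:four}

In this section we show that $5/3$ is not the worst case for general sizes.

\begin{theorem}\label{thm:four}
There is a restricted instance of chores with sizes in $\{1,5,11,16\}$ for which $T^*=16$ and $\OPT\ge27$. Hence the integrality gap of the configuration LP for restricted assignment is at least $27/16$.
\end{theorem}

We apply Lemma~\ref{lem:chain} with
\[
T=16,\qquad r=11,\qquad K=130.
\]
Every fan in this section is a $(16,5)$-fan of width $k=60$. A full agent then has anchored load at least $26$, which is one unit short of $T+r$. Since the fans are wide, the triples use little of the room $T-r=5$ that an anchor has in the LP. We spend the rest of this room on chores of size $1$, which supply the missing unit.

\subsection{The construction}

To \emph{link} two agents means to add a chore of size $1$, called a \emph{link}, for which exactly these two agents are eligible. The anchored instance $\cJ$ consists of pairwise disjoint fans on three levels, joined by links. Its anchors are the anchors of these fans.
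\begin{itemize}
\item \emph{Level $0$.} There is one fan.
\item \emph{Level $1$.} For each free agent $z$ of level $0$, there is a fan with \emph{parent} $z$. Link $z$ to each of the $k$ free agents of this fan.
\item \emph{Level $2$.} For each anchor $z$ of level $0$ or $1$, there is a fan with \emph{parent} $z$. Link $z$ to each of the $2k$ agents of this fan.
\end{itemize}

\begin{lemma}[Integral infeasibility]\label{lem:four-int}
In every allocation of $\cJ$, some agent has anchored load at least $27$.
\end{lemma}

\begin{proof}
Suppose that all anchored loads are at most $26$. Then a full agent holds no link, so two linked agents cannot both be full.

By Lemma~\ref{lem:fan}, the fan of level $0$ has a full agent $z$. If $z$ is free, consider the fan of level $1$ with parent $z$. All its free agents are linked to $z$, so the full agent given by Lemma~\ref{lem:fan} is an anchor. In either case there is a full anchor $z'$ of level $0$ or $1$. All agents of the fan with parent $z'$ are linked to $z'$, so none of them is full. This contradicts Lemma~\ref{lem:fan}.
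\end{proof}

\subsection{The fractional allocation}

We use the following standard fact, whose proof is in the Appendix.

\begin{lemma}\label{lem:sample}
Let $z_1,\ldots,z_\ell\in[0,1]$ have an integer sum $s$. There is a distribution over the $s$-element subsets of $[\ell]$ under which each $e\in[\ell]$ is included with probability $z_e$.
\end{lemma}

\begin{lemma}[Fractional feasibility]\label{lem:four-lp}
There is a $16$-feasible fractional allocation of $\cJ$ in which every anchor receives only bundles of size at most $5$, and receives the empty bundle with probability at least $1/K$.
\end{lemma}

\begin{proof}
For any agent, write $f$ for the hub of its fan and $Q$ for its triple.

\emph{Free agents of level $0$.}
Such an agent has $k$ links $e_1,\ldots,e_k$. It chooses uniformly among the $k$ bundles
\[
\{f\},\qquad \{e_1,e_2\},\qquad Q\cup\{e_3\},\ \ldots,\ Q\cup\{e_k\}.
\]
These have size at most $16$. The agent covers $f$ and each link with probability $1/k$, and each chore of $Q$ with probability $1-2/k$.

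\emph{Free agents of levels $1$ and $2$.}
Such an agent has a single link $e$, to the parent of its fan. It receives $\{f\}$ with probability $1/k$ and $Q\cup\{e\}$ with probability $1-1/k$. Both bundles have size $16$.

\emph{Anchors of level $2$.}
Such an anchor also has a single link $e$. It receives each of the three singletons in $Q$ with probability $1/k$, the empty bundle with probability $1/K$, and $\{e\}$ with the remaining probability $1-3/k-1/K$.

\emph{Anchors of levels $0$ and $1$.}
Such an anchor has exactly $2k$ links, all to the fan of which it is the parent. Put $y_e=1/k$ for each of its links to a free agent, and $y_e=3/k+1/K$ for each of its links to an anchor. Let
\[
\pi=1-\frac6k-\frac1K=\frac{58}{65}.
\]
Then $y_e\le\pi$ for every link $e$, and
\[
\sum_e y_e=4+\frac kK=\frac{290}{65}=5\pi.
\]
Lemma~\ref{lem:sample}, applied to the numbers $y_e/\pi$, gives a random set of five links. The anchor receives this set with probability $\pi$, so it covers each link $e$ with probability $y_e$. In addition, it receives each of the three singletons in $Q$ with probability $2/k$ if its level is $0$, and with probability $1/k$ if its level is $1$. It receives the empty bundle with the remaining probability, which is at least $1-\pi-6/k=1/K$.

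\emph{Coverage.}
Each hub is covered by $k$ agents, each with probability $1/k$. Every other chore has two eligible agents, whose contributions are as follows.
\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\toprule
Chore & First agent & Second agent\\
\midrule
in a triple of level $0$ & free agent: $1-2/k$ & anchor: $2/k$\\
in a triple of level $1$ or $2$ & free agent: $1-1/k$ & anchor: $1/k$\\
link from a parent to a free agent & free agent: $1-1/k$ & parent: $1/k$\\
link from a parent to an anchor & anchor: $1-3/k-1/K$ & parent: $3/k+1/K$\\
\bottomrule
\end{tabular}
\end{center}
Thus every coverage equals $1$. All bundles of anchors have size at most $5$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Lemmas~\ref{lem:four-lp} and~\ref{lem:four-int} are properties (a) and (b) of Lemma~\ref{lem:chain} for $T=16$, $r=11$ and $K=130$. The resulting instance has sizes in $\{1,5,11,16\}$, $T^*=16$ and $\OPT\ge27$.
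\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

We have shown that, for restricted goods and for restricted chores, the integrality gap of the configuration LP is strictly larger than the known hardness factor. For each problem, determining the best polynomial-time estimate of the optimum therefore requires either a stronger hardness result or a better bound on the optimum than this LP provides.

We have not determined the two gaps for general sizes. With the upper bounds of~\cite{BH26,JR17}, they lie in $[5/2,\,3.4]$ and $[27/16,\,11/6]$. Our instances also do not yield new hardness results. In Example~\ref{ex:three}, for instance, the LP with target $3$ becomes infeasible once $b_0$ is fixed to any one agent. It is natural to ask whether a constant number of lift-and-project rounds reduces the worst-case gaps, or whether the hardness factors $2$ and $3/2$ can themselves be raised.

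Our constructions need three sizes, and items with more than two eligible agents. They leave open whether the gaps exceed $2$ and $3/2$ with only two sizes. In particular, they do not answer the question of Haxell and Szab\'o~\cite{HS23} of whether goods with sizes in $\{1,3\}$ can have $T^*=3$ and $\OPT=1$. They also leave open whether the gap exceeds $3/2$ for graph balancing, where each chore has at most two eligible agents.

\begin{thebibliography}{99}
\small

\bibitem{AFS12}
A.~Asadpour, U.~Feige, and A.~Saberi.
Santa Claus meets hypergraph matchings.
\emph{ACM Transactions on Algorithms}, 8(3), 2012.

\bibitem{BS06}
N.~Bansal and M.~Sviridenko.
The Santa Claus problem.
In \emph{Proc.\ STOC}, 2006.

\bibitem{BD05}
I.~Bez\'akov\'a and V.~Dani.
Allocating indivisible goods.
\emph{ACM SIGecom Exchanges}, 5(3), 2005.

\bibitem{BH26}
K.~Boehmer and C.-C.~Huang.
Integrality gap of 3.4 for Santa Claus: A topology-based analysis.
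arXiv:2611.15392, 2026.

\bibitem{CTW18}
T-H.~H.~Chan, Z.~G.~Tang, and X.~Wu.
On $(1,\epsilon)$-restricted max-min fair allocation problem.
\emph{Algorithmica}, 80, 2018. arXiv:1611.08060.

\bibitem{CM18}
S.-W.~Cheng and Y.~Mao.
Integrality gap of the configuration LP for the restricted max-min fair allocation.
arXiv:1807.04152, 2018.

\bibitem{CM19}
S.-W.~Cheng and Y.~Mao.
Restricted max-min allocation: Approximation and integrality gap.
In \emph{Proc.\ ICALP}, 2019.

\bibitem{EKS14}
T.~Ebenlendr, M.~Kr\v{c}\'al, and J.~Sgall.
Graph balancing: A special case of scheduling unrelated parallel machines.
\emph{Algorithmica}, 68, 2014.

\bibitem{EMV26}
K.~I.~Encz, M.~Mastrolilli, and E.~Vercesi.
Integrality gap preserving reductions.
arXiv:2609.19967, 2026.

\bibitem{Fei08}
U.~Feige.
On allocations that maximize fairness.
In \emph{Proc.\ SODA}, 2008.

\bibitem{GKTW23}
C.~Groenland, T.~Kaiser, O.~Treffers, and M.~Wales.
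Graphs of low average degree without independent transversals.
\emph{Journal of Graph Theory}, 102, 2023.

\bibitem{HS23}
P.~Haxell and T.~Szab\'o.
Improved integrality gap in max-min allocation, or, topology at the North Pole.
In \emph{Proc.\ SODA}, 2023. arXiv:2202.01143.

\bibitem{JLM16}
K.~Jansen, K.~Land, and M.~Maack.
Estimating the makespan of the two-valued restricted assignment problem.
In \emph{Proc.\ SWAT}, 2016.

\bibitem{JR17}
K.~Jansen and L.~Rohwedder.
On the configuration-LP of the restricted assignment problem.
In \emph{Proc.\ SODA}, 2017.

\bibitem{JR20}
K.~Jansen and L.~Rohwedder.
A note on the integrality gap of the configuration LP for restricted Santa Claus.
\emph{Information Processing Letters}, 164, 2020.

\bibitem{LST90}
J.~K.~Lenstra, D.~B.~Shmoys, and \'E.~Tardos.
Approximation algorithms for scheduling unrelated parallel machines.
\emph{Mathematical Programming}, 46:259--271, 1990.

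\bibitem{Sha26}
A.~Y.~Shavit.
A minimum witness for the $3/2$ configuration-linear-program gap in two-weight graph balancing, unique at its size.
arXiv:2608.13318, 2026.

\bibitem{Sve12}
O.~Svensson.
Santa Claus schedules jobs on unrelated machines.
\emph{SIAM Journal on Computing}, 41(5), 2012.

\bibitem{ST06}
T.~Szab\'o and G.~Tardos.
Extremal problems for transversals in graphs with bounded degree.
\emph{Combinatorica}, 26(3), 2006.

\bibitem{VW14}
J.~Verschae and A.~Wiese.
On the configuration-LP for scheduling on unrelated machines.
\emph{Journal of Scheduling}, 17(4):371--383, 2014.

\bibitem{VNER26}
T.~N.~A.~Vu, T.~T.~Nguyen, K.~Elbassioni, and J.~Rothe.
Settling the computational complexity of max-min allocation with ternary valuations.
arXiv:2610.05237, 2026.

\bibitem{WS16}
C.~Wang and R.~Sitters.
On some special cases of the restricted assignment problem.
\emph{Information Processing Letters}, 116(11), 2016.

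\end{thebibliography}

\appendix
\section*{Appendix}

\section{Missing proofs from Section~\ref{sec:three}}

\begin{proof}[Proof of Lemma~\ref{lem:lst}]
Since bundle sizes are integers, $T^*$ is an integer, and $T^*\ge p_{\max}$ because every chore must be covered. Consider the polytope with a variable $z_{io}\ge0$ for every chore $o$ and eligible agent $i$, subject to
\[
\sum_i z_{io}=1\quad(o\in M),\qquad \sum_o p_oz_{io}\le T^*\quad(i\in N).
\]
It is nonempty: take a $T^*$-feasible fractional allocation, and let $z_{io}$ be the probability that $i$ receives $o$, divided by the coverage of $o$.

Let $z$ be a vertex of this polytope. Lenstra, Shmoys and Tardos~\cite[proof of Theorem~1]{LST90} show that the chores not assigned integrally by $z$ can be matched to distinct agents so that $z_{io}>0$ for every matched pair. Allocate these chores according to the matching, and all other chores according to $z$.

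An unmatched agent has load at most $T^*$. If agent $i$ is matched to $o$, its integrally assigned chores have total size at most $T^*-p_oz_{io}<T^*$, and hence at most $T^*-1$. Its load is therefore at most $T^*-1+p_{\max}$. The second inequality of the lemma follows from $T^*\ge p_{\max}$.
\end{proof}

\section{Missing proofs from Section~\ref{sec:four}}

\begin{proof}[Proof of Lemma~\ref{lem:sample}]
Partition $[0,s)$ into consecutive half-open intervals $I_1,\ldots,I_\ell$ of lengths $z_1,\ldots,z_\ell$. Choose $\theta$ uniformly from $[0,1)$, and select every $e$ for which $I_e$ contains one of the points $\theta,\theta+1,\ldots,\theta+s-1$. Each interval has length at most $1$, so it contains at most one of these points. Exactly $s$ indices are therefore selected. The probability of selecting $e$ equals the expected number of points in $I_e$, which is $z_e$.
\end{proof}

\end{document}
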